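# A short proof of Perling's vanishing theorem for toric varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perling proved that on a complete toric variety, every Weil divisor in the arithmetic core of the negative of a non-big face of the nef cone has no cohomology. We give a one-page proof, based on the observation that the complement of a nonzero pointed convex cone is star-shaped. The same method proves Perling's arithmetic Kawamata–Viehweg theorem in a few lines. We also show that the core is never empty, a point Perling left open.

## 1. Statement and previous work

Let $X$ be a complete toric variety of dimension $d\ge1$ over an algebraically closed field $k$ of any characteristic. It need not be projective or simplicial. Let $\Delta$ be its fan in $N_{\mathbb R}$ and $M$ the lattice dual to $N$. Let $l_1,\dots,l_n$ be the primitive ray generators and $D_1,\dots,D_n$ the invariant prime divisors. Put $[n]=\{1,\dots,n\}$ and $\sigma(1)=\{i: l_i\in\sigma\}$.

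We have $\operatorname{Cl}(X)=\mathbb Z^n/M$, where $M$ is embedded by $m\mapsto(l_i(m))_i$. So a class in $\operatorname{Cl}(X)$ has *representatives* in $\mathbb Z^n$, and a class in $\operatorname{Cl}(X)_{\mathbb Q}$ has representatives in $\mathbb Q^n$. The nef $\mathbb Q$-Cartier classes form the cone $\operatorname{Nef}(X)\subseteq \operatorname{Cl}(X)_{\mathbb Q}$. All cones contain $0$.

A *relation* is a nonzero $\alpha\in\mathbb R^n$ with $\sum\alpha_il_i=0$. Put $\alpha^+=\{i:\alpha_i>0\}$ and $\alpha^-=\{i:\alpha_i<0\}$. A *circuit* is a relation whose support is minimal under inclusion. A relation defines a linear form on classes by $\alpha\cdot E=\sum\alpha_ie_i$, where $e$ is any representative of $E$.

**Definition** ([P, Definitions 4.14, 5.3, 5.8]). For a circuit $\alpha$, let $\Phi_\alpha\subseteq\operatorname{Cl}(X)$ be the set of classes having no representative $c\in\mathbb Z^n$ with $c_i<0$ on $\alpha^+$ and $c_i\ge0$ on $\alpha^-$. (Perling writes $F_{\mathfrak C}$ for this set.) The *arithmetic core* of a cone $S\subseteq\operatorname{Cl}(X)_{\mathbb Q}$ is
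$$\mathfrak A_S=\bigcap\,\{\Phi_\alpha:\ \alpha\text{ is a circuit and }\alpha\cdot E\ge0\text{ for all }E\in S\}.$$

**Theorem 1.** *Let $F\subseteq\operatorname{Nef}(X)$ be a nonzero convex cone containing no big class. Then:*

*(a) $H^p(X,\mathcal O(D))=0$ for all $p\ge0$ and all $D\in\mathfrak A_{-F}$;*

*(b) $\mathfrak A_{-F}$ is infinite.*

**Theorem 2.** *$H^p(X,\mathcal O(D))=0$ for all $p>0$ and all $D\in\mathfrak A_{\operatorname{Nef}(X)}$.*

### What was known

The principal result of Perling's paper, [P, Theorem 5.14], is Theorem 1 for a nonzero face $F$ of the nef cone lying in the boundary of the effective cone. Equivalently, the nonzero classes of the face have Iitaka dimension $0<\kappa<d$ (see §4). He proves (b) under the assumption that $\mathfrak A_{-F}\neq\emptyset$, and remarks that it is not clear whether this holds in general. Theorem 2 is [P, Theorem 5.11].

The only earlier proof of Theorem 1(a) that I know is Perling's. Besides the standard formula for toric cohomology, it uses:

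1. vanishing for negatives of nef divisors, proved with visible faces of polytopes and Alexander duality [P, Proposition 4.36];
2. the stratification of $\operatorname{Cl}(X)_{\mathbb Q}$ by the discriminantal arrangement [P, §§4.1–4.2];
3. a theorem transferring vanishing from a single stratum to its core [P, Theorem 5.10];
4. a further passage from single strata to cones made of several strata, as in the proof of [P, Theorem 5.11].

Infinite families of cohomology-free divisors were later constructed by Altmann, Buczyński, Kastner and Winz [ABKW] on projective toric varieties, and by Borisov and Wang [BW] on smooth toric stacks. Borisov and Duncan [BD] characterized the smooth toric stacks that have such families. As far as I know, these papers do not reprove vanishing on the whole arithmetic core.

### What is new

The proof below uses none of items 1–4. It needs no earlier vanishing theorem, no duality theorem, and no reduction to the simplicial case. It shows directly that the spaces computing the cohomology are contractible. It also removes the nonemptiness assumption from (b), and it does not need $F$ to be a face.

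Lemma 1 is a classical fact about circuits. Lemma 2 is a variant of the retraction arguments usual in toric cohomology; compare [CLS, §9.1] and [BW, Lemma 3.2]. The divisor $B$ in Lemma 3 is the one used in [BD, Lemma 3.2] to produce cohomology-free line bundles. The main new step is to apply Lemma 2 to the complement of a convex cone.

## 2. Preliminaries

Call $I\subseteq[n]$ a *sign set* of $D\in\operatorname{Cl}(X)$ if $I=I(c):=\{i:c_i<0\}$ for some representative $c\in\mathbb Z^n$ of $D$. An *$I$-relation* is a relation $\alpha$ with $\alpha^+\subseteq I$ and $\alpha^-\cap I=\emptyset$. An *$I$-circuit* is an $I$-relation that is a circuit. The definition of the core now reads:
$$D\in\mathfrak A_S\iff\text{for every sign set $I$ of $D$, no $I$-circuit is nonnegative on all of $S$.}\tag{1}$$

We use three textbook facts.

**(F1)** If $E$ is nef and $\sigma\in\Delta$, then $E$ has a representative $e\ge0$ with $e_i=0$ for $i\in\sigma(1)$ [CLS, Theorems 6.1.7 and 6.3.12].

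**(F2)** A class is big if and only if it has a rational representative with all entries positive. Both conditions say that its polytope has an interior point.

**(F3)** Put
$$V_{I,\sigma}=\operatorname{conv}\{l_i:i\in I\cap\sigma(1)\},\qquad V_I=\bigcup_{\sigma\in\Delta}V_{I,\sigma}.$$
For every Weil divisor class $D$,
$$H^p(X,\mathcal O(D))\cong\bigoplus_c\widetilde H^{p-1}(V_{I(c)};k),$$
where $c\in\mathbb Z^n$ runs over the representatives of $D$, and $\widetilde H^{-1}(\emptyset;k)=k$ [CLS, Theorem 9.1.3].

The reference works over $\mathbb C$, but the Čech computation behind (F3) works over any field, as follows. The graded piece of $\Gamma(U_\sigma,\mathcal O(D))$ indexed by $c$ is $k$ if $V_{I(c),\sigma}$ is empty, and $0$ otherwise. Also $V_{I,\sigma}\cap V_{I,\tau}=V_{I,\sigma\cap\tau}$. So this piece of the Čech complex is the cochain complex of a full simplex relative to the nerve of the convex sets $V_{I(c),\sigma}$, and the nerve theorem gives the formula.

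**Lemma 1.** *For every relation $\alpha$ there is a circuit $\beta$ with $\beta^+\subseteq\alpha^+$ and $\beta^-\subseteq\alpha^-$.*

*Proof.* Among relations satisfying these inclusions, choose $\beta$ with minimal support. Suppose the support of some relation $\gamma$ is strictly contained in that of $\beta$. Among the ratios $\beta_i/\gamma_i$ with $\gamma_i\ne0$, let $t$ have least absolute value. Then $\beta-t\gamma$ is a relation satisfying the same inclusions and having smaller support, a contradiction. ∎

Let $Z_I$ be the union of the cones $\sigma\in\Delta$ with $\sigma(1)\cap I=\emptyset$. Contractible spaces are nonempty by convention.

**Lemma 2.** *If there is a contractible set $W$ with $V_I\subseteq W\subseteq N_{\mathbb R}\setminus Z_I$, then $V_I$ is contractible.*

*Proof.* Since $\Delta$ is complete, each $x\in N_{\mathbb R}$ lies in a smallest cone $\sigma_x\in\Delta$. Let $\varphi_i(x)$ be the Euclidean distance from $x$ to the union of the cones of $\Delta$ not containing $l_i$. Then $\varphi_i$ is continuous, and $\varphi_i(x)>0$ exactly when $i\in\sigma_x(1)$. For $x\in W$ this holds for some $i\in I$, because $x\notin Z_I$. Hence
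$$r(x)=\frac{\sum_{i\in I}\varphi_i(x)\,l_i}{\sum_{i\in I}\varphi_i(x)}\ \in V_{I,\sigma_x}$$
defines a continuous map $r:W\to V_I$. In particular $V_I\ne\emptyset$.

If $x\in V_{I,\sigma}$, then $\sigma_x\subseteq\sigma$, so $x$ and $r(x)$ both lie in the convex set $V_{I,\sigma}$. Thus the identity of $V_I$ is homotopic, along straight lines, to $r|_{V_I}$. That map factors through $W$, so it is null-homotopic. ∎

## 3. Proofs of the theorems

### Proof of Theorem 1(a)

Let $I$ be a sign set of $D\in\mathfrak A_{-F}$, and put $J=[n]\setminus I$. By (F3), it suffices to show that $V_I$ is contractible. By (1),
$$\text{no $I$-circuit is nonpositive on all of $F$.}\tag{2}$$

**Step 1: $J\neq\emptyset$.** The representatives of the classes in $F$ form a convex cone $\widetilde F\subseteq\mathbb Q^n$. By (F2) it misses the open positive orthant, and hence so does its closure in $\mathbb R^n$. A separating hyperplane gives a nonzero vector $\alpha\ge0$ with $\alpha\cdot e\le0$ for all $e\in\widetilde F$. Since $\widetilde F$ contains the subspace $M_{\mathbb Q}$, the form $\alpha$ vanishes on that subspace. So $\alpha$ is a relation.

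By Lemma 1 and rescaling, there is a circuit $\beta$ with $0\le\beta\le\alpha$. Each class in $F$ has a representative $e\ge0$ by (F1), and then $\beta\cdot e\le\alpha\cdot e\le0$. If $J$ were empty, $\beta$ would be an $I$-circuit, contradicting (2).

**Step 2: no $I$-relation $\alpha$ has $\alpha^+\subseteq\sigma(1)$ for a cone $\sigma\in\Delta$.** Suppose one does. By Lemma 1 we may assume that it is a circuit. Given $E\in F$, take a representative $e\geq 0$ vanishing on $\sigma(1)$, as in (F1). Then
$$\alpha\cdot E=\sum_{j\in\alpha^-}\alpha_je_j\le0,$$
contradicting (2).

**Step 3: the contraction.** Put
$$K=\sum_{j\in J}\mathbb R_{\ge0}\,l_j,\qquad W=N_{\mathbb R}\setminus K.$$
Clearly $Z_I\subseteq K$. A point of $V_{I,\sigma}\cap K$ would give an equation
$$\sum_{i\in I\cap\sigma(1)}a_il_i-\sum_{j\in J}b_jl_j=0,\qquad a_i,b_j\ge0,\quad\sum a_i=1,$$
which Step 2 forbids. So $V_I\subseteq W\subseteq N_{\mathbb R}\setminus Z_I$.

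By Step 1 we can choose $q\in J$. Then $-l_q\in W$, since otherwise we would get an $I$-relation with $\alpha^+=\emptyset$, which Step 2 also forbids.

Finally, $W$ is star-shaped about $-l_q$. Indeed, if $0<t\le1$ and $y=tx-(1-t)l_q$ lies in $K$, then $x=t^{-1}\big(y+(1-t)l_q\big)$ lies in $K$. So $W$ is contractible, and by Lemma 2 so is $V_I$. ∎

### Proof of Theorem 1(b)

Choose $u\in M_{\mathbb R}$ with $0<|l_i(u)|<1$ for all $i$. Put $B=\sum b_iD_i$, where $b_i=1$ if $l_i(u)<0$ and $b_i=0$ otherwise.

**Lemma 3.** *If the image of $G\in\operatorname{Cl}(X)$ lies in the cone $S$, then $G-B\in\mathfrak A_S$.*

*Proof.* Let $c\in\mathbb Z^n$ represent $G-B$. Put $I=I(c)$ and $x_i=c_i+b_i+l_i(u)$. Then $c_i<x_i<c_i+1$, so $x_i<0$ for $i\in I$ and $x_i>0$ for $i\notin I$. Every $I$-relation $\alpha$ therefore satisfies
$$\alpha\cdot G=\sum\alpha_i(c_i+b_i)=\sum\alpha_ix_i<0.$$
Now apply (1). ∎

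Choose $E\in\operatorname{Cl}(X)$ whose image is a nonzero element of $F$. The classes $-sE-B$ for $s=1,2,\dots$ are distinct, and they lie in $\mathfrak A_{-F}$ by Lemma 3. ∎

### Proof of Theorem 2

Let $I$ be a sign set of $D\in\mathfrak A_{\operatorname{Nef}(X)}$. In (F3) the empty sign set contributes only to $H^0$, so assume $I\ne\emptyset$. The convex set $W=\operatorname{conv}\{l_i:i\in I\}$ is contractible and contains $V_I$.

A point of $W\cap Z_I$ would give an $I$-relation $\alpha$ with $\alpha^-\subseteq\sigma(1)$ for some $\sigma\in\Delta$. By Lemma 1 we could take $\alpha$ to be a circuit. By (F1) it would be nonnegative on $\operatorname{Nef}(X)$, contradicting (1). So $W\cap Z_I=\emptyset$. Lemma 2 shows that $V_I$ is contractible, and (F3) finishes the proof. ∎

## 4. The hypothesis on $F$ is sharp

The displayed statement of [P, Theorem 5.14] describes $F$ as a face containing nef divisors with $0<\kappa<d$. Both the introduction and the proof in [P] specify that $F$ lies in the boundary of the effective cone, so that it contains no big class. This is the hypothesis of Theorem 1, and it cannot be weakened.

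Suppose that $F$ contains a big class. By (F2), some positive multiple of it is the class of a divisor $E=\sum e_iD_i$ with all $e_i$ positive integers. By Lemma 3, $D=-E-B$ lies in $\mathfrak A_{-F}$. But $K_X-D=\sum(e_i+b_i-1)D_i$ is effective, so Serre duality gives
$$H^d(X,\mathcal O(D))^\vee\cong\operatorname{Hom}(\mathcal O(D),\omega_X)\cong H^0(X,\mathcal O(K_X-D))\ne0.$$
Thus, for a nonzero convex cone $F\subseteq\operatorname{Nef}(X)$, every class in $\mathfrak A_{-F}$ is cohomology-free if and only if $F$ contains no big class.
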